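# A short proof that generic horizontal Dehn surgeries have high distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lustig and Moriah proved that, for a generic curve on a Heegaard surface, every non-trivial power of the Dehn twist about that curve produces a Heegaard splitting of high distance. We replace their train track argument by a half-page compactness argument. We also give a short proof of Kerckhoff's theorem that the closure of the set of meridians of a handlebody has measure zero, which they quote.

## 1. Introduction

Let $\Sigma$ be a closed orientable surface of genus at least 2, with mapping class group $\mathrm{Mod}$. A *curve* is an isotopy class of essential simple closed curves on $\Sigma$. We write $T_c$ for the Dehn twist about $c$ and $d$ for distance in the curve complex. Curves are regarded as points of the sphere $\mathcal{PML}$ of projective measured laminations, which carries its Lebesgue measure class.

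For a handlebody $H$ with boundary $\Sigma$, let $\mathcal D(H)$ be its set of *meridians*, the curves that bound disks in $H$. Let $\Lambda(H)$ be the closure of $\mathcal D(H)$ in $\mathcal{PML}$. For $f\in\mathrm{Mod}$, let $fH$ be the handlebody obtained by composing the boundary identification with $f$, so that $\mathcal D(fH)=f\mathcal D(H)$.

Given a Heegaard splitting $M=V\cup_\Sigma W$, a curve $c$ is *$n$-optimal* if
$$d\big(\mathcal D(V),\,T_c^m\mathcal D(W)\big)\ge n\qquad\text{for every integer } m\neq0 .$$

**Theorem** (Lustig–Moriah [LM, Theorem 1.1]). *For every Heegaard splitting $M=V\cup_\Sigma W$ and every $n\ge1$, the $n$-optimal curves are generic. That is, their closure in $\mathcal{PML}$ has positive measure, and the closure of the set $N_n$ of all other curves has measure zero.*

Let $\mathcal E\subset\mathcal{PML}$ be the set of minimal, filling, uniquely ergodic laminations. It has full measure. We prove two statements.

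**Proposition A.** $\overline{N_n}\cap\mathcal E\subset\Lambda(V)\cup\Lambda(W)$.

**Proposition B** (Kerckhoff [Ke], completed by Gadre [Ga]). *For every handlebody $H$, the set $\Lambda(H)$ has measure zero.*

*Proof of the Theorem.* By the two propositions, $\overline{N_n}$ has measure zero. Its complement is an open set of full measure in which every curve is $n$-optimal. Curves are dense in $\mathcal{PML}$, so this open set lies in the closure of the $n$-optimal curves. ∎

### Previous work

The only earlier proof of the Theorem that I know is that of [LM]. It uses the measure theory of towers of derived train tracks, a distance criterion from the authors' earlier paper [LM0], and a case analysis of the cancellations in a twisted curve. It also quotes almost-everywhere unique ergodicity and Kerckhoff's theorem.

Kerckhoff's proof rests on a uniform distortion theorem for train track splitting sequences. Gadre [Ga] repaired a gap at that point, using his distortion theorem for non-classical interval exchanges.

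Yoshizawa [Yo] gives nearly sharp distance bounds for high powers of a twist. These do not cover the small exponents, such as $m=\pm1$, that the Theorem requires.

### What is new

* Section 3 proves Proposition A in half a page, for all exponents at once. This already gives the Theorem from the same two results that [LM] quotes, and it replaces the whole train track argument.
* Section 4 gives a new, short proof of Proposition B. In place of splitting sequences and distortion estimates, it uses one disk surgery, residual finiteness of free groups, and Masur's ergodicity theorem.

No result of [LM] or [LM0] is used, nor is the hyperbolicity of the curve complex.

Two ideas are borrowed. Taking limits of paths of bounded length is the argument of Kobayashi [Ko] and Luo, which Hempel [He] applied to high powers of a pseudo-Anosov map; see [AS, §2]. The observation here is that a single twist about a long curve can play the role of such a power. The surgery in Lemma 3 is a one-step form of the nested disk surgery of Masur and Minsky [MM]. Maher and Schleimer [MS] draw a related finiteness conclusion from that surgery.

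## 2. Standard facts

Fix a hyperbolic metric on $\Sigma$ and realize all curves as geodesics. To *cross* means to meet transversally. Only finitely many curves have length below a given bound.

We use the basic theory of the space $\mathcal{ML}$ of measured laminations [FLP, CB, Bo].

* Length $\ell$ and intersection number $i$ extend continuously and homogeneously to $\mathcal{ML}$. One has $\alpha_k\to\alpha$ in $\mathcal{ML}$ if and only if $i(\alpha_k,x)\to i(\alpha,x)$ for every curve $x$.
* We identify $\mathcal{PML}$ with the compact set $\{\ell=1\}$, where a curve $c$ is the point $\hat c=c/\ell(c)$. We write $c_k\to\lambda$ for $\hat c_k\to\lambda$. In that case every leaf segment of $\lambda$ is a limit of segments of the $c_k$.
* The Lebesgue measure class is $\mathrm{Mod}$-invariant, and non-empty open sets have positive measure.

We also use Dehn's lemma, the residual finiteness of free groups, and the elementary inequality [FM, Proposition 3.4]
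$$\big|\,i(T_c^m b,x)-|m|\,i(b,c)\,i(c,x)\,\big|\le i(b,x), \tag{1}$$
valid for all curves $b,c,x$ and all $m\in\mathbb Z$.

The measure-theoretic input consists of two general theorems of Masur [Ma].

**(M1)** The set $\mathcal E$ has full measure in $\mathcal{PML}$.

**(M2)** The diagonal action of $\mathrm{Mod}$ on $\mathcal{PML}\times\mathcal{PML}$ is ergodic: an invariant measurable set has zero or full measure.

Statement (M2) is the boundary form of the ergodicity of the Teichmüller geodesic flow. It is used only at the end of Section 4.

Let $\lambda\in\mathcal E$. Its complementary regions are ideal polygons, and each half-leaf is dense in $\lambda$. A complete geodesic that does not cross $\lambda$ is therefore a leaf of $\lambda$ or a diagonal of one of the polygons. Diagonals carry no transverse measure, so unique ergodicity gives
$$\lambda\in\mathcal E,\quad \alpha\in\mathcal{PML},\quad i(\lambda,\alpha)=0\quad\Longrightarrow\quad\alpha=\lambda. \tag{2}$$

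## 3. Proof of Proposition A

**Lemma 1.** *Let $b_k\to\beta$ and $c_k\to\lambda$ be sequences of curves with $i(\beta,\lambda)>0$. Let $m_k$ be integers with $|m_k|\,\ell(c_k)^2\to\infty$. Then $T_{c_k}^{m_k}b_k\to\lambda$.*

*Proof.* Put $t_k=|m_k|\,i(b_k,c_k)\,\ell(c_k)$, which is positive for large $k$. For every curve $x$, dividing (1) by $t_k$ gives
$$\left|\frac{i(T_{c_k}^{m_k}b_k,x)}{t_k}-i(\hat c_k,x)\right|\le\frac{i(\hat b_k,x)}{|m_k|\,\ell(c_k)^2\;i(\hat b_k,\hat c_k)}\longrightarrow0 .$$
Hence $t_k^{-1}\,T_{c_k}^{m_k}b_k\to\lambda$ in $\mathcal{ML}$. ∎

*Proof of Proposition A.* Suppose that $c_k\in N_n$, that $c_k\to\lambda\in\mathcal E$, and that $\lambda\notin\Lambda(W)$. We show that $\lambda\in\Lambda(V)$.

Since $c_k$ is not $n$-optimal, there are an integer $m_k\ne0$, a meridian $b_k\in\mathcal D(W)$, and curves $x_k^0,\dots,x_k^n$ (repetitions allowed) with
$$x_k^0=T_{c_k}^{m_k}b_k,\qquad i(x_k^j,x_k^{j+1})=0,\qquad x_k^n\in\mathcal D(V).$$
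Pass to a subsequence along which $b_k\to\beta$ and $x_k^j\to\xi^j$ for each $j$.

We have $\beta\in\Lambda(W)$, so $\beta\neq\lambda$, and $i(\beta,\lambda)>0$ by (2). Also $\ell(c_k)\to\infty$, because $\lambda$ is not a curve. Lemma 1 gives $\xi^0=\lambda$.

By continuity $i(\xi^j,\xi^{j+1})=0$. So (2) gives in turn $\xi^1=\lambda,\ \dots,\ \xi^n=\lambda$. Since $\xi^n\in\Lambda(V)$, we are done. ∎

## 4. Proof of Proposition B

We show that $\Lambda(H)\times\Lambda(H)$ misses a non-empty $\mathrm{Mod}$-invariant open set, and then apply (M2).

**Lemma 2.** *There are non-empty open sets $U,U'\subset\mathcal{PML}$ and $L>0$ with the following property. Any curves $a\in U$ and $b\in U'$ are longer than $2L$, and every open subarc of $a$ of length at least $L$ crosses every open subarc of $b$ of length at least $L$.*

*Proof.* Fix distinct $\lambda,\lambda'\in\mathcal E$. They cross, by (2). For each $L$, small enough neighbourhoods of $\lambda$ and $\lambda'$ contain no curve of length at most $2L$. So if the lemma fails, there are curves $a_k\to\lambda$ and $b_k\to\lambda'$ with subarcs of length at least $k$ that do not cross each other.

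Pass to a subsequence along which the unit tangent vectors at the midpoints of these arcs converge. The arcs then converge to complete geodesics $\sigma$ and $\sigma'$. Crossing is an open condition, so $\sigma$ does not cross $\sigma'$. Nor does $\sigma$ cross $\lambda$, since otherwise $a_k$ would cross itself for large $k$.

Thus $\sigma$ is a leaf or a diagonal of $\lambda$. In either case it is asymptotic to a half-leaf, so every leaf segment of $\lambda$ is a limit of segments of $\sigma$. The same holds for $\lambda'$ and $\sigma'$. Since $\lambda$ crosses $\lambda'$, it follows that $\sigma$ crosses $\sigma'$, a contradiction. ∎

Fix such $U,U',L$, and let $F$ be the finite set of curves of length at most $2L$.

**Lemma 3.** *A handlebody that has meridians $a\in U$ and $b\in U'$ has a meridian in $F$.*

*Proof.* Let $a$ and $b$ bound transverse disks $D_a$ and $D_b$. Call the arc components of $D_a\cap D_b$ *chords*. They pair up the points of the non-empty set $a\cap b$. Call an open subarc of $a$ a *span* if its two endpoints are joined by a chord. Since $\ell(a)>2L$, some span has length at least $L$. Let $J$ be a shortest such span.

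By Lemma 2, $b$ crosses $J$, so some chord has an end in $J$. Chords are disjoint in $D_a$, so every such chord has both ends in $J$. Among these chords, let $\gamma$ be outermost in $D_b$. Its ends bound two arcs:

* an open arc $w\subset b$ disjoint from $J$, which has length less than $L$ by Lemma 2;
* a span $J'\subsetneq J$, which has length less than $L$ by the choice of $J$.

Together $w$ and $J'$ form a simple loop of length less than $2L$. It is essential in $\Sigma$, because geodesics form no bigons. It is null-homotopic in the handlebody, because both arcs are homotopic to $\gamma$ relative to their ends. By Dehn's lemma it is a meridian. ∎

We shall twice use the following observation. *Every non-empty open subset of $\mathcal{PML}$ contains a curve that crosses each of finitely many given curves.* Indeed, the set contains a point of $\mathcal E$, and by (2) any curve close enough to that point will do.

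**Lemma 4.** *For every handlebody $H$ there is $f\in\mathrm{Mod}$ such that $fH$ has no meridian in $F$.*

*Proof.* We first use the usual wave argument to find a non-empty open set containing no meridian. Choose disjoint disks in $H$ whose boundaries cut $\Sigma$ into pairs of pants, each with three distinct cuffs. Let $O$ be the open set of $\alpha\in\mathcal{PML}$ such that
$$i(\alpha,p)<i(\alpha,q)+i(\alpha,r)$$
whenever $p,q,r$ are the cuffs of one pair of pants, in any order. It is non-empty: it contains any multicurve that meets each pair of pants in three arcs, one joining each pair of cuffs.

Suppose that a meridian $x$ lies in $O$. Then $x$ crosses some cuff. An outermost arc of intersection in the disk bounded by $x$ cuts off an arc of $x$ that lies in one pair of pants and has both ends on the same cuff $p$. This arc separates the other two cuffs $q$ and $r$. So every arc of $x$ in this pair of pants that starts on $q$ or $r$ ends on $p$. Hence $i(x,p)\ge i(x,q)+i(x,r)$, a contradiction.

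Now choose a curve $c\in O$ that crosses every curve of $F$. By Lemma 1, $T_c^kF\subset O$ for large $k$. Take $f=T_c^{-k}$. ∎

*Proof of Proposition B.* Mapping classes preserve null sets, so by Lemma 4 we may assume that $H$ has no meridian in $F$.

By Dehn's lemma, each of the finitely many curves of $F$ is then non-trivial in the free group $\pi_1H$. By residual finiteness they all remain non-trivial in some finite quotient $Q$ of $\pi_1H$. The kernel $K$ of $\pi_1\Sigma\to\pi_1H\to Q$ thus contains every meridian of $H$ and no curve of $F$.

The group $\pi_1\Sigma$ has only finitely many normal subgroups of each finite index. So the stabilizer $\Gamma$ of $K$ has finite index in $\mathrm{Mod}$. For $f\in\Gamma$, all meridians of $fH$ lie in $K$, so none lies in $F$. By Lemma 3, $fH$ does not have meridians in both $U$ and $U'$. Therefore the open set
$$G=\bigcup_{f\in\Gamma}\,(fU\times fU')$$
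misses $\mathcal D(H)\times\mathcal D(H)$, and hence misses $\Lambda(H)\times\Lambda(H)$.

We claim that $G$ is dense. Given non-empty open sets $X,X'\subset\mathcal{PML}$, choose curves $x\in U$, $u\in U'$, $v\in X$, $y\in X'$, each crossing the next. Choose $e\ge1$ with $T_u^e,T_v^e\in\Gamma$, and put $f_k=T_v^{ek}T_u^{ek}\in\Gamma$. Lemma 1 gives $T_u^{ek}x\to u$, and a second application gives $f_kx\to v$. In the same way $f_k^{-1}y\to u$. So for large $k$ the pair $(x,f_k^{-1}y)$ lies in $U\times U'$, and its image $(f_kx,y)$ under $f_k$ lies in $X\times X'$. This proves the claim.

Since $G$ is $\Gamma$-invariant, it has only finitely many $\mathrm{Mod}$-translates. Their intersection is open, dense and $\mathrm{Mod}$-invariant, so it has full measure by (M2). It misses $\Lambda(H)\times\Lambda(H)$. Hence this product has measure zero, and so does $\Lambda(H)$. ∎

## 5. Remarks

1. **Proposition A is sharp.** A twist about a meridian extends over the handlebody. So if $n>d(\mathcal D(V),\mathcal D(W))$, every meridian of $V$ or $W$ lies in $N_n$, and
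$$\overline{N_n}\cap\mathcal E=(\Lambda(V)\cup\Lambda(W))\cap\mathcal E .$$
In particular the Theorem implies Kerckhoff's theorem, which is why a proof of the latter is included here.

2. **The other genericity results of [LM] follow.** The last paragraph of the proof of Proposition A shows that, within $\mathcal E$, curves at distance less than $n$ from $\mathcal D(H)$ accumulate only on $\Lambda(H)$. So the curves at distance at least $n$ from $\mathcal D(H)$ are generic. Every curve is a meridian of some handlebody, so the curves at distance at least $n$ from a fixed curve are generic too.

3. **Effectivity.** Beyond the statement of the Theorem, the method of [LM] gives an explicit sufficient condition for a curve to be $n$-optimal. The compactness argument here does not supply one.
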